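\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Hb}{\overline{H}}
\DeclareMathOperator{\spc}{Spec}
\DeclareMathOperator{\edo}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tor}{Tor}

\title{A Hilbert series proof of Gordon's theorem for rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gordon proved that a smooth point in the zero fibre of a generalised
Calogero--Moser space supports exactly one baby Verma module, and
expressed the Poincar\'e polynomial of the fibre there in terms of
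fake degrees. We give a short proof which quotes nothing about
Cherednik algebras except the PBW theorem. Both assertions come from
one identity of Hilbert series, whose constant term writes $1$ as a
sum of squares of integers.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $W$ be a complex reflection group acting on $\h$. Its rational
Cherednik algebra $H$ at $t=0$, defined by Etingof and Ginzburg,
\cite{EG}, is a finite module over its centre $Z$, and there is a
finite $\C^*$--equivariant morphism
$$\Upsilon:\spc(Z)\longrightarrow \h^*/W\times\h/W.$$
To each simple $W$--module $S$, Gordon, \cite{Go}, attached a baby
Verma module for $H$, supported at a single point $\Theta(S)$ of
$\Upsilon^{-1}(0)$.

\subsection{}\label{res}
The main theorem of that paper, \cite[Theorem 5.6]{Go}, describes a
point $M\in\Upsilon^{-1}(0)$ which is smooth in $\spc(Z)$. Write
$f_S(t)$ for the fake degree of $S$ and $b_S$ for its order of
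vanishing at $0$.
\begin{itemize}
\item Exactly one simple $W$--module $S$ satisfies $\Theta(S)=M$.
\item The local ring at $M$ of the scheme theoretic zero fibre has
Poincar\'e polynomial $$t^{b_{S^*}-b_S}f_S(t)f_{S^*}(t^{-1}).$$
\end{itemize}
We prove this for every $W$ and every parameter, assuming smoothness
only at $M$.

\subsection{}
Gordon's proof starts from the theorem that smooth points of $\spc(Z)$
are Azumaya, \cite[Theorem 1.7]{EG}. It then uses blocks, projective
covers and the reciprocity theorem of Holmes and Nakano, \cite{HN}.
The shortest later route known to us goes through the work of
Bonnaf\'e and Rouquier, \cite[Th\'eor\`eme 9.6.1]{BR1}, who write the
Poincar\'e polynomial at any point $M$ of the fibre as a sum over
$\Theta^{-1}(M)$. Their formula uses the Satake isomorphism
$Z\cong\e H\e$, where $\e$ is the trivial idempotent of $\C W$. To see
that the sum has one term at a smooth point, one still needs the
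Azumaya theorem and the classification of the simple modules over
$\Upsilon^{-1}(0)$; compare \cite[Theorem 1.4]{BT}. The Satake and
Azumaya theorems rest in turn on the commutativity of $\e H\e$, the
double centraliser theorem $H\cong\edo_{\e H\e}(H\e)$ and the
Cohen--Macaulay property of $H\e$.

\subsection{}
We keep the count of Bonnaf\'e and Rouquier, and replace the structure
theory by two observations. First, the Satake isomorphism is only
needed at $M$, where it follows from normality and a comparison of
ranks. Second, coordinates at $M$ turn the count into an identity
$$\sum_{\Theta(S)=M}g_S(t)g_S(t^{-1})=1,$$
in which each $g_S(t)$ is the numerator of a Hilbert series, and hence
a non--zero polynomial with integer coefficients. The constant term on
the left is the sum of the squares of all these coefficients. So there
is only one $S$, and $g_S(t)$ is a monomial. The argument makes no use
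of simple or projective $H$--modules, the double centraliser theorem,
Dunkl operators or the Poisson bracket.

\subsection{}
We have not found this way of obtaining uniqueness in the literature,
but its ingredients have precedents. The count in \ref{count} is that
of \cite{BR1}. Bonnaf\'e and Rouquier also showed that the Euler
element generates the function field of $\spc(Z)$, \cite{BR2}; they do
so with the Satake isomorphism in hand, and in \ref{satake} we argue
in the opposite direction. Finkelberg and Ginzburg computed the
character of the fibre from tangent weights for symmetric groups and
cyclic wreath products, \cite{FG}. Bellamy studied the positively
graded quotient through which $Z$ acts on a Verma module,
\cite[Section 4]{Be2}, and the product formula for $f_{S^*}$ which we
obtain along the way also follows from his results. The option of
replacing $\e$ by the idempotent of another linear character is noted
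in \cite[Section 3]{Be2}.

\subsection{}
Section 2 fixes notation and lists the results we quote. Sections 3
and 4 treat the centre and the baby Verma modules, and the theorem is
proved in Section 5. Section 6 is not needed for the proof. It
recovers the remaining statements announced in \cite[1.2]{Go}: the
converse to uniqueness, and the singularity of $\spc(Z)$ for certain
Coxeter groups.

\section{Notation}
\subsection{}
Let $W\subset GL(\h)$ be a finite complex reflection group, with set of
reflections $\mathcal{S}$. Put $n=\dim\h$ and $V=\h\oplus\h^*$. Given a
conjugation invariant function $c:\mathcal{S}\to\C$, set
$k_s=c_s/(1-\det_{\h}s)$. The algebra $H=H_c$ is the quotient of
$TV\ast W$ by the relations
\begin{equation}\label{rel}
[x,x']=[y,y']=0,\qquad
[x,y]=\sum_{s\in\mathcal{S}}k_s\langle x-s(x),y\rangle\, s
\end{equation}
for $x,x'\in\h$ and $y,y'\in\h^*$. We grade $H$ by placing $\h$, $W$
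and $\h^*$ in degrees $1$, $0$ and $-1$. The centre $Z$ is a graded
subalgebra. For a graded space $X$ we write
$\ch X=\sum_i(\dim X_i)t^i$ and $X[i]_j=X_{j-i}$.

We also filter $H$, with $V$ in level $1$ and $W$ in level $0$. The PBW
theorem, \cite[Theorem 1.3]{EG}, states that $\gr H=\sym(V)\ast W$. In
particular, multiplication identifies
$\C[\h^*]\otimes\C[\h]\otimes\C W$ with $H$. The leading term in
$\gr H$ of an element of $H$ is called its \textit{symbol}.

\subsection{}\label{inv}
We use the following classical invariant theory, see \cite{Ka}. The
ring $\C[\h^*]^W$ is polynomial, on homogeneous generators of degrees
$d_1,\ldots,d_n$. The coinvariant algebra
$C^+=\C[\h^*]/(\C[\h^*]^W_+)$ affords the regular representation, and
$\C[\h^*]\cong\C[\h^*]^W\otimes C^+$ as graded modules for
$\C[\h^*]^W$ and $W$. The top component $C^+_N$ is a one--dimensional
module $\delta$, and multiplication $C^+_i\times C^+_{N-i}\to C^+_N$ is
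a perfect pairing. Since $\h^*$ is the complex conjugate of $\h$, the
generators of $\C[\h]^W$ have degrees $-d_1,\ldots,-d_n$, and the
coinvariant algebra $C^-$ of $\C[\h]$ satisfies
$C^-_{-i}\cong(C^+_i)^*$. Put
$$A=\C[\h^*]^W\otimes\C[\h]^W,\qquad D(t)=\prod_{i=1}^n(1-t^{d_i}),$$
and let $A_+$ be the ideal of $A$ generated by these $2n$ invariants.

Let $\Lambda$ be the set of simple $W$--modules up to isomorphism. The
\textit{fake degree} of $S\in\Lambda$ is the non--zero polynomial
$f_S(t)=\sum_i(C^+_i:S)t^i$, and $b_S$ is the least exponent occurring
in it. The pairing above gives
\begin{equation}\label{dual}
f_S(t)=t^Nf_{S^*\otimes\delta}(t^{-1}).
\end{equation}
From now on $\ep$ denotes an arbitrary one--dimensional $W$--module,
and $\e\in\C W$ its idempotent.

\subsection{}\label{ca}
Apart from Nakayama's lemma and basic dimension theory, the proof needs
three facts of commutative algebra, see \cite{Ma}. A regular local ring
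is integrally closed. Any system of parameters in such a ring is a
regular sequence, so its Koszul complex is a resolution. Finally we
need the Hilbert--Serre theorem: if a commutative graded $\C$--algebra
is generated by elements of positive degrees $a_1,\ldots,a_r$, and $X$
is a finitely generated non--negatively graded module for it, then
$\ch X\cdot\prod_i(1-t^{a_i})\in\mathbb{Z}[t]$.

\section{The centre of $H$}
\subsection{}\label{central}
We first check that $A\subset Z$, \cite[Proposition 4.15]{EG}, as in
\cite[Section 3]{Go}. Let $\alpha_s$ span $(1-s)\h$. For $y\in\h^*$ and
$p\in\C[\h^*]$,
$$[p,y]=\sum_s k_s\langle\alpha_s,y\rangle\,\frac{p-s(p)}{\alpha_s}\,s,$$
because both sides are derivations $\C[\h^*]\to H$ and they agree on
$\h$. Hence $\C[\h^*]^W$ is central, and by the same argument so is
$\C[\h]^W$. By PBW and \ref{inv}, $H$ is a free $A$--module of finite
rank. So $Z$ is finite over $A$, and is an affine algebra of dimension
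$2n$. The morphism $\Upsilon$ is induced by $A\subset Z$, and
$\Upsilon^{-1}(0)$ is the set of maximal ideals of $Z$ containing
$A_+$.

We need one more central element. Take dual bases $(x_i)$ of $\h$ and
$(y_i)$ of $\h^*$, and put $q=\sum_ix_iy_i$ and $\kappa=\sum_sk_ss$.
Both commute with $W$, and (\ref{rel}) gives
$$[x,q]=\sum_sk_s\,(x-s(x))\cdot s=[x,\kappa],\qquad
[q,y]=\sum_sk_s\,s\cdot(y-s^{-1}(y))=[\kappa,y].$$
Thus the \textit{Euler element} $E=q-\kappa$ belongs to $Z$.

\subsection{}\label{satake}
Let $U=\e H\e$. The Euler element is enough to identify $U$ with $Z$ at
a smooth point.
\begin{lem}
The ring $Z$ is a domain, and $z\mapsto z\e$ makes $U$ a finite
extension of $Z$ inside its field of fractions. In particular $U$ is
commutative, and $Z_M=U_M$ at each smooth point $M$ of $\spc(Z)$.
\end{lem}
\begin{proof}
The symbol of a non--zero element of $Z$ is central in $\sym(V)\ast W$.
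As $W$ acts faithfully, it lies in $\sym(V)$, and so is not a zero
divisor. Hence $Z$ is a domain and $z\mapsto z\e$ is injective.

By PBW, $H\e\cong A\otimes C^+\otimes C^-\otimes\ep$ as a module for
$A$ and $W$. So $U$ is free over $A$, of rank
$\dim(C^+\otimes C^-)^W=|W|$. On the other hand
$1,E,\ldots,E^{|W|-1}$ are linearly independent over $A$. Indeed, the
leading terms of a relation would give a non--zero polynomial of degree
less than $|W|$, with coefficients in $A\subset\sym(V)$, which has
$\sum_ix_iy_i$ as a root. Letting $W$ act on the $x_i$ alone fixes the
coefficients and produces $|W|$ distinct roots $\sum_iw(x_i)y_i$ in the
domain $\sym(V)$, which is impossible.

Therefore the inclusion $Z\subset U$ becomes an equality on tensoring
with the field of fractions of $A$. This proves the first claim. At a
smooth point $Z_M$ is integrally closed, so $Z_M=U_M$.
\end{proof}

\section{Baby Verma modules}
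\subsection{}\label{verma}
Let $\Hb=H/A_+H$. By PBW it is free as a right module over its
subalgebra $C^-\ast W$. Place $S\in\Lambda$ in degree zero and let
$\h^*$ act on it by zero. The \textit{Verma module} and the
\textit{baby Verma module} of $S$ are
$$\Delta(S)=H\otimes_{\C[\h]\ast W}S,\qquad
M(S)=\Delta(S)/A_+\Delta(S)=\Hb\otimes_{C^-\ast W}S.$$
As graded $W$--modules these are $\C[\h^*]\otimes S$ and
$C^+\otimes S$, so
\begin{equation}\label{chars}
\ch\e\Delta(S)=\frac{f_{S^*\otimes\ep}(t)}{D(t)},\qquad
\ch\e M(S)=f_{S^*\otimes\ep}(t).
\end{equation}

Let $B_S$ be the image of $Z$ in $\edo(\Delta(S))$. The module
$\Delta(S)$ vanishes in negative degrees and is generated by
$\Delta(S)_0=S$. So central elements of negative degree act on it by
zero, and those of degree zero act by scalars, by Schur's lemma. In
other words $B_S$ is non--negatively graded, with $(B_S)_0=\C$. Define
$\Theta(S)$ to be the preimage in $Z$ of $(B_S)_{>0}$. This is a
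homogeneous maximal ideal containing $A_+$. It acts nilpotently on the
finite dimensional module $M(S)$, so it is the support of $M(S)$. Thus
$\Theta:\Lambda\to\Upsilon^{-1}(0)$ is the map of \cite[5.4]{Go}.

\subsection{}\label{count}
If $M$ is a homogeneous maximal ideal of $Z$ and $X$ is a finite
dimensional graded $Z$--module, then $X_M$ is graded, since it equals
$X/M^kX$ for large $k$. The next formula is that of
\cite[Th\'eor\`eme 9.6.1]{BR1}, with any $\ep$ allowed.
\begin{prop}
Every $M\in\Upsilon^{-1}(0)$ lies in the image of $\Theta$, and so is
homogeneous. Moreover
\begin{equation}\label{sum}
\ch\,(U/A_+U)_M=\sum_{\Theta(S)=M}
f_{S^*\otimes\ep}(t)f_{S^*\otimes\ep}(t^{-1}).
\end{equation}
\end{prop}
\begin{proof}
Filter the $C^-\ast W$--module $C^-\e$ by the submodules
$C^-_{\leq-i}\e$. The $i$th quotient is killed by $\h^*$, and is
isomorphic to $(C^+_i)^*\otimes\ep$, which contains $S$ with
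multiplicity $(C^+_i:S^*\otimes\ep)$. Induction to $\Hb$ is exact, so
$\Hb\e$ has a filtration whose quotients are the $M(S)[-i]$, with these
multiplicities. Multiplying by $\e$ gives a filtration of the
$Z$--module $\e\Hb\e=U/A_+U$ with quotients $\e M(S)[-i]$.

Localisation at $M$ preserves the quotients with $\Theta(S)=M$ and
kills the others. Some quotient survives, since $U_M\supset Z_M$ and so
$(U/A_+U)_M\neq0$ by Nakayama's lemma. The formula now follows from
(\ref{chars}).
\end{proof}

\section{Smooth points of the zero fibre}
\subsection{}\label{main}
For $M\in\Upsilon^{-1}(0)$, the local ring of the scheme theoretic
fibre is the finite dimensional graded algebra
$\mathcal{O}_M=(Z/A_+Z)_M$.
\begin{thm}
Let $M\in\Upsilon^{-1}(0)$ be a smooth point of $\spc(Z)$. Then
$M=\Theta(S)$ for exactly one $S\in\Lambda$, and
$$\ch\mathcal{O}_M=t^{b_{S^*}-b_S}f_S(t)f_{S^*}(t^{-1}).$$
In addition, the weights of $M/M^2$ are $\pm a_1,\ldots,\pm a_n$ for
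positive integers $a_i$ such that
\begin{equation}\label{hook}
t^{-b_S}f_S(t)=t^{-b_{S^*}}f_{S^*}(t)
=\prod_{i=1}^n\frac{1-t^{d_i}}{1-t^{a_i}}.
\end{equation}
\end{thm}
\begin{proof}
Choose homogeneous elements $u_1,\ldots,u_{2n}\in M$ lifting a basis of
$M/M^2$, and set
$$P(t)=\prod_{\deg u_j>0}(1-t^{\deg u_j}),\qquad
Q(t)=\prod_{\deg u_j\leq0}(1-t^{-\deg u_j}).$$

The $u_j$ form a system of parameters in the regular local ring $Z_M$,
and so do the $2n$ generators of $A$. Their Koszul complexes resolve
$\C=Z/M$ and $\mathcal{O}_M$ respectively. Computing
$\sum_i(-1)^i\ch\tor_i(\mathcal{O}_M,\C)$ from each resolution gives
\begin{equation}\label{koszul}
\ch\mathcal{O}_M\cdot P(t)Q(t^{-1})=D(t)D(t^{-1}).
\end{equation}
(To retain the gradings, invert only the degree zero elements of
$Z\setminus M$. The complexes are still resolutions: if $z\notin M$
kills a homogeneous homology class, then so does the degree zero
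component of $z$, which has been inverted.) By (\ref{koszul}), $Q\neq0$.
So no $u_j$ has degree zero, and $P(0)=Q(0)=1$.

Suppose $\Theta(S)=M$. The images of the $u_j$ span
$(B_S)_{>0}$ modulo its square, so they generate the algebra $B_S$.
Those of negative degree are zero. Since $\e\Delta(S)$ is finitely
generated over $A$, and hence over $B_S$, the Hilbert--Serre theorem
and (\ref{chars}) show that
\begin{equation}\label{g}
g_S(t):=f_{S^*\otimes\ep}(t)\,\frac{P(t)}{D(t)}
\quad\text{is a non--zero element of }\mathbb{Z}[t].
\end{equation}

By Lemma \ref{satake}, the left hand side of (\ref{sum}) is
$\ch\mathcal{O}_M$. Combining (\ref{sum}), (\ref{koszul}) and (\ref{g}),
we find
$$\sum_{\Theta(S)=M}g_S(t)g_S(t^{-1})
=\ch\mathcal{O}_M\cdot\frac{P(t)P(t^{-1})}{D(t)D(t^{-1})}
=\frac{P(t^{-1})}{Q(t^{-1})}.$$
The right hand side tends to $1$ as $t\to\infty$. The left hand side is
a Laurent polynomial invariant under $t\mapsto t^{-1}$. Hence both
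sides equal $1$. The constant term on the left is the sum of the
squares of all the coefficients of all the $g_S$. It follows that there
is exactly one $S$, and that $g_S(t)$ is a power of $t$ up to sign.
Also $P=Q$, so the weights of $M/M^2$ have the stated form, with
$P(t)=\prod_i(1-t^{a_i})$.

It remains to normalise. Put $\varphi(t)=D(t)/P(t)$, which does not
depend on $\ep$, and write $\sim$ for equality up to a factor
$\pm t^k$. We have shown that $f_{S^*\otimes\ep}\sim\varphi$ for every
$\ep$. The trivial module gives $f_{S^*}\sim\varphi$. Taking
$\ep=\delta$, and using (\ref{dual}) and $1-t^{-a}\sim1-t^a$, gives
$f_S(t)\sim\varphi(t^{-1})\sim\varphi(t)$. Since $\varphi(0)=1$ and
fake degrees have non--negative coefficients, (\ref{hook}) follows.
Finally, (\ref{koszul}) now reads
$\ch\mathcal{O}_M=\varphi(t)\varphi(t^{-1})$, which by (\ref{hook}) is
the required formula.
\end{proof}

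\subsection{}
Setting $t=1$ yields \cite[Corollary 5.8]{Go}.
\begin{cor}
If every point of $\Upsilon^{-1}(0)$ is smooth in $\spc(Z)$, then
$\Theta$ is bijective and $\dim\mathcal{O}_{\Theta(S)}=(\dim S)^2$ for
all $S\in\Lambda$.
\end{cor}

\subsection{}
For example, let $W=\mathfrak{S}_m$ and $c\neq0$, so that $\spc(Z)$ is
smooth by \cite[Corollary 16.2]{EG}. Up to a power of $t$, the fake
degree of the simple module $S_\lambda$ labelled by a partition
$\lambda$ is
$$K_\lambda(t)=\prod_{i=1}^m(1-t^i)\prod_{u\in\lambda}
(1-t^{h_\lambda(u)})^{-1},$$
where the $h_\lambda(u)$ are the hook lengths, see \cite{St}. So
$\ch\mathcal{O}_{\Theta(S_\lambda)}=K_\lambda(t)K_\lambda(t^{-1})$,
which is the formula of \cite{FG} and \cite[Theorem 6.4(1)]{Go}.

\section{Remarks}
\subsection{}
Uniqueness characterises the smooth points of the fibre. This converse
is due to Brown, \cite[Lemma 7.2]{Go}. We give a version of his Morita
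argument which needs only Sections 3 and 4.
\begin{prop}
If $\Theta^{-1}(M)$ has one element then $M$ is smooth in $\spc(Z)$.
Hence $\Theta$ is bijective exactly when all points of
$\Upsilon^{-1}(0)$ are smooth.
\end{prop}
\begin{proof}
Let $\Theta^{-1}(M)=\{S\}$, and let $L$ be a simple object among the
graded $H/MH$--modules. Its lowest component is killed by $\h^*$, so
$L$ is a quotient of a shifted baby Verma module supported at $M$, that
is, of a shift of $M(S)$. Proper graded submodules of $M(S)$ lie in
positive degrees, so there is a unique maximal one. Thus $L$ is unique
up to shift. Since $\e(H/MH)\e=U/MU\neq0$, we have $\e L\neq0$. The
finite dimensional graded module $H/(MH+H\e H)$ is killed by $\e$, so
it is zero. By Nakayama's lemma, $H_M=H_M\e H_M$.

Therefore $H_M$ is Morita equivalent to $U_M$. The latter is
commutative by Lemma \ref{satake}, so it is isomorphic to the centre
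$Z_M$ of $H_M$. The ring $\gr H=\sym(V)\ast W$ has finite global
dimension, and this passes to $H$, to $H_M$ and then to $Z_M$,
\cite[Chapter 7]{MR}. By Serre's criterion $Z_M$ is regular.
\end{proof}

\subsection{}
Formula (\ref{hook}) is an obstruction to smoothness which does not
involve $c$. A divisibility condition of this kind was used by Bellamy,
\cite{Be1}, to determine all $W$ for which $\spc(Z)$ can be smooth. For
the groups in \cite[Proposition 7.3]{Go}, it is enough to know the
exponents.
\begin{prop}
For a Coxeter group of type $D_{2r}$ $(r\geq2)$, $E_6$, $E_7$, $E_8$,
$F_4$, $H_3$, $H_4$ or $I_2(m)$ $(m\geq5)$, and any $c$, the variety
$\spc(Z)$ is singular.
\end{prop}
\begin{proof}
Let $m_j=d_j-1$ be the exponents, in increasing order, and let $h=d_n$
be the Coxeter number. Then $m_j+m_{n+1-j}=h$, \cite[Chapter 3]{Hu}. By
theorems of Steinberg and Solomon, $\bigwedge^k\h$ is simple and its
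fake degree $f_k(t)$ is the $k$th elementary symmetric function of
$t^{m_1},\ldots,t^{m_n}$, \cite[Chapter 5]{GP}. Suppose that $\spc(Z)$
is smooth.

By (\ref{hook}), each $f_k$ has lowest coefficient $1$. In type $D_{2r}$
we have $m_r=m_{r+1}=2r-1$, so this fails for $k=r$.

By (\ref{hook}) again, every non--zero root of $f_k$ is a root of $D$.
The function $\exp(-ikh\theta/2)f_k(\exp i\theta)$ is real, by the
symmetry of the exponents. It is positive at $\theta=0$ and has no zero
for $0<\theta<2\pi/h$. So $(-1)^kf_k(\zeta)\geq0$, where
$\zeta=\exp(2\pi i/h)$. Equivalently, $\prod_j(X-\zeta^{m_j})$ has no
negative coefficient. The following table shows that this fails in all
the remaining types.
$$\begin{array}{l|l|l}
W&m_1,\ldots,m_n&\prod_j(X-\zeta^{m_j})\\ \hline
E_6&1,4,5,7,8,11&X^6+X^5-X^3+X+1\\
E_7&1,5,7,9,11,13,17&X^7+X^6-X^4-X^3+X+1\\
E_8&1,7,11,13,17,19,23,29&X^8+X^7-X^5-X^4-X^3+X+1\\
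F_4&1,5,7,11&X^4-X^2+1\\
H_3&1,5,9&X^3-2\cos(2\pi/5)X^2+\cdots\\
H_4&1,11,19,29&X^4-2\cos(2\pi/5)X^3+\cdots\\
I_2(m)&1,m-1&X^2-2\cos(2\pi/m)X+1
\end{array}$$
This contradiction completes the proof.
\end{proof}

\end{document}
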